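\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{PROPOSITION}
\numberwithin{equation}{section}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf On the Numbers of Regions\medskip\\
into Which Planes Divide Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\small\sl For every sufficiently large $n$ we list all numbers of regions into which $n$ planes can divide real projective or Euclidean three-space. The last integer missing from the projective list is asymptotic to $2n^{3/2}$.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Let $\mathcal A$ be a set of $n$ distinct planes in $\RP^3$ with no common point. The connected components of the complement of these planes are called {\it regions}, and $f(\mathcal A)$ denotes their number. The bound $f(\mathcal A)\le n+\binom n3$, attained in general position, goes back to Steiner. Our question is: which integers occur as $f(\mathcal A)$? We write $F(n)$ for the set of these integers.

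For lines in $\RP^2$ the question was raised by Gr\"unbaum \cite{Gr} and answered by Martinov \cite{M} (see also \cite{Ar}). The numbers of regions formed by $n$ non-concurrent lines make up the set
\begin{equation}\label{mart}
F_2(n)=\bigcup_{j=1}^{n-2}\Bigl[N_j-\min\Bigl\{n-j,\binom j2\Bigr\},\,N_j\Bigr],\quad N_j=(n-j)(j+1)+\binom j2 .
\end{equation}
Here and below, intervals consist of integers. Salamon and Erd\H os \cite{SE} solved the companion problem on numbers of vertices for large $n$.

In space the problem has remained open. Shnurnikov \cite{Sh1} found the four smallest values in every dimension, and the 36 elements of $F(n)$ up to $12n-60$. To our knowledge this is as far as the exact description of $F(n)$ had been carried. In \cite{Sh2} he treated the other end of the range in dimensions $d\ge4$, obtaining an unbroken run of values from order $n^{3/2}$ up to the maximum.

We determine the whole of $F(n)$ for large $n$ (Theorem \ref{main}). It consists of a long final interval and of bands $sn-I(s)$, $s=4,6,7,8,\dots$, where $I(s)$ is an explicit set that does not depend on $n$. The shape of $I(s)$ depends on $s$ modulo 12, and there are a few sporadic gaps, the last being $17n-99$. As a consequence, about $1.146\,n^{3/2}$ positive integers below the maximum are missing from $F(n)$, and the largest of them is asymptotic to $2n^{3/2}$ (Corollary \ref{gaps}). The Euclidean problem is solved as well (Corollary \ref{euc}).

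The method comes from the work of Gifford, Isaev and Krantz \cite{GIK} on automorphism groups of Reinhardt domains. There a structure theorem turns the invariant into a function of a partition $\lambda$, essentially
$$A(\lambda)=\sum_c\binom{\lambda_c}2 .$$
Splitting off one part then presents the set of values as a union of translates of smaller sets of the same kind, and one shows that consecutive translates overlap. We split off a part twice. First we remove the largest pencil of planes, which produces the bands. The remaining planes define a partition, and removing one of its parts fills up each band.

The use of a large pencil to explain small values is already present in \cite{M}, \cite{SE} and \cite{Sh1}. The role of the structure theorem is played by a theorem of Beck \cite{B}. Our main task is to find each band exactly.

\section{Results}

We start by describing the answer. Put $\sigma_k:=1+k(k+1)/2$. For $s\ge4$ let $\kappa$ be the least integer with $\sigma_\kappa\ge s$, and let $r:=\sigma_\kappa-s$, so that $0\le r<\kappa$. Set
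$$
\beta:=\begin{cases}\kappa/3+1&\text{if $3\mid\kappa$ and $r=\kappa-1$},\\
\max\{0,\lceil(2r-\kappa)/3\rceil\}&\text{otherwise},\end{cases}
$$
$$
\alpha(s):=(\kappa+1)(s-1)-\binom{\kappa+1}3+\beta,\qquad
\bar k:=\begin{cases}\lfloor s/3\rfloor+1&\text{if }s\not\equiv2\ (\mathrm{mod}\ 3),\\
\lfloor s/4\rfloor+2&\text{if }s\equiv2\ (\mathrm{mod}\ 3),\end{cases}
$$
$$
E(s):=\begin{cases}\{L\in[1,\bar k]:3\nmid L,\ L\ne\bar k-1\}&\text{if }3\mid s,\\
\{L\in[1,\bar k+3]:2\nmid L,\ L\ne\bar k-2,\bar k+1,\bar k+2\}&\text{if }s\equiv8\ (\mathrm{mod}\ 12),\\
\emptyset&\text{otherwise}.\end{cases}
$$
Note that $\beta\le\lfloor\kappa/3\rfloor+1$. For even $s$ let $Z(s)$ be the set of even numbers in $[s^2/4+3s/2-2,\,s^2/2]$, and for odd $s$ let $Z(s):=\emptyset$. Define
\begin{equation}\label{I}
I(s):=\Bigl([\alpha(s),\bar ks]\setminus\bigl(\bar ks-E(s)\bigr)\Bigr)\cup Z(s),
\end{equation}
with four corrections: $I(5)$ is empty, $27$ is removed from $I(8)$, $49$ from $I(12)$, and $80,81,82,99$ from $I(17)$. The first sets are tabulated in Section 2.

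We shall use two standard facts about $K$ non-concurrent lines in $\RP^2$. If $\nu_P$ of them pass through the vertex $P$, the number of regions is
\begin{equation}\label{eul}
1+\sum_P(\nu_P-1)=1+\binom K2-\sum_P\binom{\nu_P-1}2 .
\end{equation}
If $\nu\ge1$ lines pass through a point $P$ and $j$ do not, then adding the latter one at a time shows that the number of regions lies in
\begin{equation}\label{pen}
\Bigl[\nu(j+1),\ \nu(j+1)+\binom j2\Bigr].
\end{equation}
It equals $\nu(j+1)$ exactly when any two of the $j$ lines meet on one of the $\nu$ lines. In this case $P$ is called {\it modular}. We apply these facts to $k$ affine lines by adjoining the line at infinity, so that $K=k+1$.

Let $(x:y:t_0:t_1)$ be coordinates in $\RP^3$, and let $\ell$ be the line $t_0=t_1=0$. The planes $\Pi_t$ through $\ell$ are indexed by $t=(t_0:t_1)\in\RP^1$. Any other plane has an equation $ax+by=c(t)$, where $(a,b)\ne(0,0)$ and the {\it offset} $c$ is a linear form. It meets the affine plane $\Pi_t\setminus\ell$ in a line whose direction does not depend on $t$.

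A set $B$ of $k$ such planes will be called a {\it system}. We think of it as $k$ lines moving by translation as the {\it time} $t$ varies. Lines of the same direction form a {\it class} and are given the same $(a,b)$. The sizes $\lambda_c$ of the classes form a partition $\lambda$ of $k$.

To two parallel lines we attach the difference of their offsets. To three lines of distinct directions we attach the determinant that vanishes when they are concurrent. These {\it test forms} are linear in the offsets, so each vanishes either at all times or at exactly one time. Times of the latter kind are {\it events}, and all other times are {\it generic}.

Let $s_t$ be the number of regions formed by the lines at time $t$. Its value $s$ at generic times is the {\it slope} of $B$, and $\delta(t):=s-s_t$ is the {\it loss} at $t$. The sum of the losses over all events is the {\it total loss} $\Lambda$. A sum over a subset of the events is a {\it partial loss}.

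\begin{lemma}\label{loss}\sl
{\bf (i)} If a line $H$ coincides with another line at time $t$, then $\delta(t)=u+\delta_{B\setminus H}(t)$, where $u-1$ is the number of points in which $H$ meets the other lines at a generic time.

\noindent{\bf (ii)} If no lines coincide at time $t$, then $\delta(t)$ is a sum over the points at which $\nu\ge3$ lines meet that are not generically concurrent. Such a point contributes at least $\nu-2$, and exactly $1$ if $\nu=3$.

In particular, every event has positive loss.
\end{lemma}

\pf Deleting $H$ lowers $s$ by $u$ and does not change $s_t$, which gives (i). For (ii), apply (\ref{eul}). The contribution of a point is $\binom{\nu-1}2-\sum\binom{\nu_P-1}2$, summed over the generic vertices $P$ of its $\nu$ lines. By (\ref{pen}) these lines alone generically form at least $2\nu-2$ regions in $\RP^2$, so the contribution is at least $\nu-2$. \qed

\begin{proposition}\label{slice}\sl For every system $B$ and every finite non-empty $T\subset\RP^1$, the planes of $B$ and the planes $\Pi_t$, $t\in T$, form
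$$|T|\,s+\sum_{t\notin T}\delta(t)$$
regions.
\end{proposition}

\pf Suppose that $T$ contains all events. The planes $\Pi_t$ divide the space into $|T|$ wedges. By Helly's theorem, a choice of sides of the $k$ lines is realized by a point as soon as this is so for every three of them. For three lines this depends only on the signs of the test forms. These signs are constant within a wedge, so each wedge contains exactly $s$ regions.

In general, add the missing events to $T$ and then remove the added planes one at a time. Removing $\Pi_t$ lowers the count by the number of regions cut on $\Pi_t$, which is $s_t=s-\delta(t)$. \qed

Thus $n=k+|T|$ planes of this kind form $sn-(ks-L)$ regions, where $L$ is a partial loss. If $|T|\ge2$, they have no common point exactly when $B$ has at least two classes. Accordingly, let $J(s)$ be the set of all numbers $ks-L$, where $L$ is a partial loss of a system of slope $s$ with at least two classes and $k$ is the number of its lines. We shall prove that $J(s)=I(s)$. Write
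$$G(k):=(k+1)(s-1)-\binom{k+1}3 .$$

\begin{proposition}\label{low}\sl Every system of slope $s\ge4$ satisfies $ks-\Lambda\ge\alpha(s)$. If $k=\kappa$ and some three lines are concurrent at all times, then $ks-\Lambda\ge G(\kappa)+\kappa-1$.
\end{proposition}

\pf Order the lines arbitrarily as $H_1,\dots,H_k$. Suppose that $H_i$ is parallel to $z_i$ earlier lines and generically meets the other earlier lines in $u_i-1$ points. Put $d_i:=i-u_i$ and $y_i:=d_i-z_i\ge0$. Then $y_i>0$ exactly when $H_i$ generically passes through a vertex of the earlier lines, and in that case $y_i\le i-2$. Since $s=1+\sum u_i$, we have $\sum d_i=\sigma_k-s$. In particular $k\ge\kappa$.

Add the planes $H_i$ in turn to a single generic plane $\Pi_t$. By Proposition \ref{slice} the final number of regions is $s+\Lambda$. On the plane $H_i$ the earlier planes cut at most $z_i+1$ lines through the point $H_i\cap\ell$, and $u_i-1$ other lines. By (\ref{pen}), step $i$ adds at most $(z_i+1)u_i+\binom{u_i-1}2$ regions. Hence
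$$
\Lambda\le\sum_i\Bigl(z_iu_i+\binom{u_i-1}2\Bigr)=\sum_i\Bigl(\binom{i-1}2+d_i-\binom{d_i}2-y_iu_i\Bigr).
$$
This says that $ks-\Lambda\ge G(k)+X$, where
\begin{equation}\label{X}
X:=\sum_i\Bigl(\binom{d_i}2+y_iu_i\Bigr)=\sum_c\binom{\lambda_c}3+\sum_iy_i\Bigl(i-\frac{y_i+1}2\Bigr).
\end{equation}

Suppose first that $k=\kappa$ and that three lines are always concurrent. Placing one of them last gives $y_k\ge1$, so $X\ge\kappa-1\ge\beta$.

Next suppose that $k=\kappa$ and that there are no such three lines. Then $A(\lambda)=r$ and $X=\sum\binom{\lambda_c}3$. The number $3\binom\nu3-2\binom\nu2+\nu$ equals $1,0,0$ for $\nu=1,2,3$ and is at least $4$ for $\nu\ge4$. Therefore $3X\ge2r-\kappa$. If $3\mid\kappa$, $r=\kappa-1$ and $X=\kappa/3$, then $\lambda$ has exactly two parts equal to 1 and no part above 3. This gives $A(\lambda)\le\kappa-2$, a contradiction. So $X\ge\beta$ in all cases.

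Finally, let $h:=k-\kappa\ge1$, and read $\binom x2$ as $x(x-1)/2$ for all integers $x$. We have
$$
G(\kappa)-G(k)=h\sum_id_i-k\binom{h+1}2+\binom{h+1}3,\qquad
\binom d2=\binom{d-h}2+hd-\binom{h+1}2 .
$$
It follows that $G(k)+X-G(\kappa)=\sum_iw_i$, where
$$
w_i:=\binom{d_i-h}2+y_iu_i-\begin{cases}\binom{h+1-i}2&\text{if }i\le h,\\0&\text{if }i>h.\end{cases}
$$
For $i\le h$ the bound $d_i\le i-1$ gives $w_i\ge1$. For $i>h$ we have $w_i\ge0$, with equality only if $y_i=0$ and $z_i\in\{h,h+1\}$. Within a class, $z_i$ runs through $0,1,2,\dots$, so at least a third of the lines of each class have $w_i\ge1$. Thus $\sum w_i\ge\lceil(\kappa+1)/3\rceil\ge\beta$. \qed

\begin{lemma}\label{plane}\sl Let $k$ affine lines, not all parallel, form $s$ regions. Adjoin the line at infinity, let $P$ be a vertex of maximal multiplicity $\nu$, and put $j:=k+1-\nu$.

\noindent{\bf (i)} If $j=1$, then $s=2k$.

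\noindent{\bf (ii)} If $j=2$, then $s=3k-3$ or $s=3k-2$, and in the first case $P$ is modular.

\noindent{\bf (iii)} If $j\ge3$, then $s\ge11$ and $s\ge4(k-2)$. If $s=4(k-2)\ne16$, then $P$ is modular and $\{\nu,j+1\}=\{4,k-2\}$.
\end{lemma}

\pf Parts (i) and (ii) follow from (\ref{pen}). So does (iii) when $\nu\ge4$ or $\nu=j=3$. If $\nu=2$, then $k\ge4$ and $s=\sigma_k>4(k-2)$.

There remains the case $\nu=3$, $k\ge6$. Here $s$ equals $\sigma_k$ minus the number of triple points. For $k=6$ there are at most 6 triple points, by the Sylvester--Gallai theorem, so $s\ge16$. For $k=7$ each line carries at most three, so there are at most 8 and $s\ge21$. For $k\ge8$ we have $s\ge1+k(k+1)/3>4(k-2)$. \qed

\begin{proposition}\label{nec}\sl $J(s)\subset I(s)$ for all $s\ge4$.
\end{proposition}

\pf Let $L$ be a partial loss of a system of slope $s$ with at least two classes, and apply Lemma \ref{plane} at a generic time.

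If $j=1$, either all lines are always concurrent and there are no events, or $\lambda=(k-1,1)$. In the latter case each loss is even, and is at most twice the number of pairs that coincide at that time. So $L$ is even, $L\le2\binom{k-1}2$, and $ks-L\in Z(s)$.

Let $j\ge2$. The lemma excludes $s=5$ and $s=8$, and gives $k\le\bar k$. By Proposition \ref{low} we have $ks-L\in[\alpha(s),\bar ks]$. If $k<\bar k$, this number is not in $\bar ks-E(s)$, because all elements of $E(s)$ are less than $s$.

Suppose that $k=\bar k$ and $E(s)\ne\emptyset$. We must show that $L\notin E(s)$. By the lemma, $P$ is modular and $\{\nu,j+1\}=\{a,b\}$, where $(a,b)=(3,k-1)$ if $3\mid s$, and $(a,b)=(4,k-2)$ if $s\equiv8\pmod{12}$. (When $3\mid s$, case (iii) can occur only for $s=12$.)

Follow $P$ to an arbitrary time $t$. If $P$ is at infinity, none of the $j$ lines ever passes through it. If $P$ is finite, the line at infinity is one of the $j$ lines. Each of the others is then parallel to a line through $P$, and coincides with it whenever it reaches $P$. By continuity, any two distinct lines that miss $P$ at time $t$ still meet on a line through $P$. So $P$ remains modular, and $s_t=a'b'$ with $a'\le a$, $b'\le b$. Consequently every loss is a multiple of $a$, or has the form $b+(a-1)v$ with $v\ge0$, or is at least $2b$.

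For $a=3$, the only partial loss $L\le b+1$ that is not divisible by 3 is therefore $b=k-1$. For $a=4$ we have $b\ge5$, and an odd partial loss $L\le b+5$ must be $b$, $b+3$ or $b+4$. In both cases $L\notin E(s)$.

It remains to justify the corrections for $s=12$ and $s=17$.

Suppose that $49\in J(12)$. Then $k=5$ and $L=11$. As $G(5)+4=50$, Proposition \ref{low} shows that no three lines are always concurrent, so $\lambda=(3,2)$. When the two lines of the small class coincide, the loss is $4+2v$, where $3-v$ lines of the large class are distinct. All other losses are multiples of 3. So $L=11$ requires $v=2$. But then there is only one event, and $L\le8$.

Let $s=17$, so that $k=6$. No partition of 6 has $A(\lambda)=5$, so we may order the lines with $y_6\ge1$. In (\ref{X}), either $\sum y_i\ge2$ and $X\ge7$, or $\lambda=(3,2,1)$ and $X=6$. Hence $ks-L\ge G(6)+6=83$.

We finally show that $L\ne3$ when $s=17$. By (\ref{eul}), the multiple points of the seven projective lines at a generic time are either five triple points, or one quadruple and two triple points.

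Suppose that $H$ and $H'$ coincide at time $t$, and use Lemma \ref{loss}(i). At least three lines are not parallel to $H$. If $H$ contains no finite multiple point, then $u\ge4$. If it contains one, then $H'$ passes through that point at time $t$ only, so $\delta_{B\setminus H}(t)\ge1$. Also $u\ge3$, since $u=2$ would give two points on $H$ whose multiplicities add up to 8. In both cases $\delta(t)\ge4$.

Suppose that no lines coincide at time $t$ and that $\delta(t)\in\{2,3\}$. By Lemma \ref{plane}, $s_t=15$ and there is a point of multiplicity 5. This point alone contributes at least 3 to $\delta(t)=2$, which is impossible.

So $L=3$ requires three events of loss 1. Each of them is the collapse of a triangle whose vertices are generically double points, and a triangle collapses at most once. Consider the graph on the seven lines whose edges are the double points. With five triple points it has six edges and all its degrees are even, so it has at most two triangles. In the other case let $H,H',H''$ be the lines that miss the quadruple point. We may assume that the triple points are $H\cap H''$ and $H'\cap H''$. They lie on two different lines through the quadruple point. A triangle then consists of $H$, $H'$ and one of the other two lines through that point. Again there are at most two triangles, so $99\notin J(17)$. \qed

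We turn to constructions. Let $B(\lambda)$ be a system with class sizes $\lambda$ and generic offsets. Different test forms involve different sets of lines, so they are not proportional, and they vanish at different times. The slope is $\sigma_k-A(\lambda)$. Each triple of lines with distinct directions gives an event of loss 1. Each pair in a class of size $\lambda_c$ gives an event of loss $k-\lambda_c+1$. Summing, we obtain
\begin{equation}\label{gen}
\Lambda=\binom k3-\sum_c\binom{\lambda_c}3+A(\lambda),\qquad ks-\Lambda=G(k)+\sum_c\binom{\lambda_c}3 .
\end{equation}
Two modifications of $B(\lambda)$ will be needed.

\smallskip
\noindent{\bf (a)} We may prescribe the positions of the lines at one time and choose the velocities generically. The test forms that vanish at this time then give a single event. All other events keep distinct times and the same losses.

\smallskip
\noindent{\bf (b)} We may require three lines from different classes to be concurrent at all times, the offsets being otherwise generic. This lowers the slope by 1. Modulo the test form of these three lines, two different test forms are proportional only if they involve the same single further line. So each parallel pair, and each triple of distinct directions containing at most one of the three lines, still gives its own event with the same loss. The only other events have loss 2. They occur when a line parallel to none of the three passes through their common point.
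\smallskip

Call a system {\it full} if every integer in $[0,\Lambda]$ is a partial loss. This holds if the losses can be listed so that none exceeds the sum of its predecessors by more than 1. If $\lambda$ has at least three parts, then $B(\lambda)$ is full, since it has at least $k-2$ events of loss 1 and no loss above $k-1$.

Splitting off a part $p$ from a partition $\lambda=(p,\mu)$ of $p+j$ gives
\begin{equation}\label{split}
\sigma_{p+j}-A(\lambda)=(j+1)p+\sigma_j-A(\mu).
\end{equation}
This is the recursion of \cite{GIK} in our notation. For $3\le j\le\kappa-1$ define $p_j\ge1$ and $\tau_j\in[0,j]$ by
$$s=(j+1)p_j+\sigma_j-\tau_j,$$
and put $k_j:=j+p_j$. Then $k_3=\lfloor s/4\rfloor+2$, $k_4=\lceil(s+9)/5\rceil$, $k_{\kappa-1}=\kappa$, and
\begin{equation}\label{g}
g_j:=k_j-k_{j+1}=\Bigl\lfloor\frac{p_j-1+\tau_j}{j+2}\Bigr\rfloor .
\end{equation}

\begin{proposition}\label{chain}\sl Let $s\ge13$, $s\ne17$. Then $[\alpha(s),k_4s]\subset J(s)$, and these values are given by systems with at most $s^2/50+O(s^{3/2})$ events. If $4\nmid s$, then $[\alpha(s),k_3s]\subset J(s)$.
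\end{proposition}

\pf We first cover $[\alpha(s),\kappa s]$. If $3\mid\kappa$ and $r=\kappa-1$, then $\kappa\ge9$, and we let $\lambda$ consist of $4,2,2,1$ and $(\kappa-9)/3$ threes. Otherwise we let $\lambda$ consist of $\beta$ threes, $r-3\beta$ twos and $\kappa-2r+3\beta$ ones; these numbers are non-negative. In both cases $\lambda$ is a partition of $\kappa$ with at least three parts, $A(\lambda)=r$ and $\sum\binom{\lambda_c}3=\beta$. By (\ref{gen}), the full system $B(\lambda)$ gives $[\alpha(s),\kappa s]$.

Now let $3\le j\le\kappa-2$, and write $p,\tau,g$ for $p_j,\tau_j,g_j$. Assume that $(j,\tau)\ne(3,3)$; note that $\tau_3=3$ exactly when $4\mid s$. It is enough to find a full system with $k_j$ lines, slope $s$ and $\Lambda\ge gs-1$, for it covers $[k_{j+1}s+1,k_js]$. We may assume that $g\ge1$, so that $p\ge j+3-\tau\ge3$.

We look for a partition $\mu$ of $j$ with $A(\mu)=\tau$. If $\tau\le j-2$, use $\lfloor\tau/3\rfloor$ threes, at most two twos, and ones. If $\tau\ge6$, use one four and represent $\tau-6$ in the same way. For $(j,\tau)=(4,3),(5,4)$ use $\mu=(3,1),(3,2)$. In all these cases we take the system $B(p,\mu)$. The remaining cases are
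$$(j,\tau)=(3,2),\ (4,4),\ (5,5),\ (6,5).$$
For them we take $\mu=(2,1),(3,1),(3,2),(3,2,1)$ respectively, and apply (b) to one line of the class of size $p$ and two other lines. By (\ref{split}) the slope is always $s$.

Put $e:=\binom j2-\tau$, so that $s=(j+1)(p+1)+e$. The system has at least $(p-1)e$ events of loss 1 and at least $\binom p2$ events of loss $j+1$, and no loss exceeds $p+j-1$. Moreover $(p-1)e\ge j$. Indeed, $p\ge4$ and $e\ge1$ if $j=3$; $e\ge2$ if $j=4$; and $e\ge j$ if $j\ge5$. Hence the system is full, and
$$\Lambda\ge(j+1)\binom p2+(p-1)e .$$
By (\ref{g}) we have $g\le(p+2)/5$. For $p\ge4$ this implies
\begin{equation}\label{pp}
\binom p2\ge g(p+1)
\end{equation}
and $p-1\ge g$, so $\Lambda\ge gs$. If $p=3$, then $g=1$, $\tau=j\ge4$ and $\Lambda-s\ge e-j-1$. This is at least $-1$ for $j\ge5$. For $j=4$ the three pairs in the second class of size 3 add a further 15 to $\Lambda$, which is more than enough.

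Finally, $(j+1)p\le s$ and $j^2\le2s$. So the number of events is at most $\binom p2+pj^2+j^3=\binom p2+O(s^{3/2})$, where $p\le s/5$ for $j\ge4$. The first system has at most $\kappa^3=O(s^{3/2})$ events. \qed

\begin{proposition}\label{suf}\sl $I(s)\subset J(s)$ for all $s\ge4$. Each element of $I(s)$ is given by a system with $k\le s/2$ lines and at most $s^2/8+O(s^{3/2})$ events.
\end{proposition}

\pf The bound $k\le s/2$ follows from Lemma \ref{plane}. The bound on events follows as in the preceding proof, because no class has more than $s/2$ lines. The set $Z(s)$ is given by $B(s/2-1,1)$.

Let $s\ge13$, $s\ne17$. By Proposition \ref{chain} we need only obtain $\bar ks-L$ for $0\le L<(\bar k-k_4)s$, $L\notin E(s)$. If $s\equiv2\pmod3$ and $4\nmid s$, this has been done there, as $\bar k=k_3$. Three cases remain. In each we write $N:=\binom p2$.

\smallskip
\noindent{\bf Case 1:} $s=3p+4$, $\bar k=p+2$. The system $B(p,1,1)$ is full, with $\Lambda=3N+p$. This is at least $(2p-3)(3p+4)/5\ge(\bar k-k_4)s$.

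\smallskip
\noindent{\bf Case 2:} $s=3p+3$, $\bar k=p+2$, $p\ge4$. Take $B(p,2)$. Using (a), let the small class coincide at the same time as $v$ disjoint pairs of the large class, where $v=0,1,2$. The loss at this time is $p+1+2v$, and there are $N-v$ other events, of loss 3. We obtain the multiples of 3 up to $3N$, the number $\bar k-1$, and all of $[\bar k+1,3N+p+1]$. This suffices, because
$$3N+p+1\ge6(p^2-1)/5\ge(\bar k-k_4)s .$$

\noindent{\bf Case 3:} $s=4p+4\equiv8\pmod{12}$, $\bar k=p+3$. Here $p=4$ or $p\ge7$. Put $b:=p+1$ and take $B(p,3)$. Let one pair of the small class coincide at the same time as $v$ disjoint pairs of the large class. This gives the partial losses $b+3v+4i$, $0\le i\le N-v$. For $p\ge7$ we can use $v=0,1,2,3$, and obtain $b$, $b+3$, $b+4$ and all of $[b+6,4N]$. By (\ref{g}) and (\ref{pp}) we have $4N\ge(\bar k-k_4)s$. For even $L\le b+5$ the number $\bar ks-L$ lies in $Z(s)$, and the remaining odd $L$ form $E(s)$.

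For $p=4$ only $v\le2$ is available, but only $L\le19$ is needed. The two values not yet obtained are $14=5+5+4$ and $18=5+5+4+4$, and they are partial losses of $B(4,3)$.
\smallskip

We are left with $s\le12$ and $s=17$. For $s=4,6,8$ we have $I(s)=Z(s)$. For $s=7,10,11$ use the full systems $B(1,1,1)$, $B(2,1,1)$, $B(1,1,1,1)$. The construction of Case 2 with $v=0,1$ gives $L=0,3,5,6$ for $s=9$, and $L=0,3,4,6,7,9,10,12,13$ for $s=12$. Together with $Z(s)$ this is all that is required.

For $s=17$ take the lines
$$x=0,\quad x=c_1,\quad x=c_2,\quad y=0,\quad y=c_3,\quad x+y=0 .$$
For generic linear forms $c_i$ the losses are $1,1,4,4,4,5$. They give every $L\in[0,19]$ except 3 and 16. For $(c_1,c_2,c_3)=(t_0,t_0+t_1,2t_1)$ the losses are $1,1,4,4,8$, and they give 16. \qed

The next statement is the three-dimensional counterpart of the result of \cite{Sh2} mentioned in the Introduction.

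\begin{proposition}\label{top}\sl For large $n$, every integer $f$ with $5n^{3/2}\le f\le n+\binom n3$ belongs to $F(n)$.
\end{proposition}

\pf We begin with a planar construction. Start from a triangle and add $j-3$ lines of generic directions, each placed either generically or through an existing double point. There are always at least three double points. Then add $p\ge3$ parallel lines of generic direction, up to three of them through double points. In this way we get any number $\rho\le j$ of triple points and no other degeneracy. Without the parallel lines we get any $\rho\le j-3$. By (a), such a position can be made a single event of loss $\rho$ in $B(p,1,\dots,1)$ or $B(1,\dots,1)$, leaving the other events and the total loss unchanged.

Write $D:=n+\binom n3-f$. The system $B(1,\dots,1)$ with $n-2$ lines and two generic planes $\Pi_t$ gives $D=0$. Putting an event of loss $\rho\le9$ into $T$ gives $D=\rho$.

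Now let $j\ge2$, $h:=n-j$, $m\ge2$ and $p:=h-m$. Take $B(p,1,\dots,1)$ with $j$ ones, and let $|T|=m$. If $T$ contains no events, then Proposition \ref{slice} and (\ref{gen}) give
$$D=\binom{h-1}3+(j+1)\binom{m-1}2 .$$
Suppose that $p\ge3$ and $\binom p2\ge m-2$. We can increase $D$ by any number $q(j+1)+\rho$ with $0\le q\le m-2$ and $0\le\rho\le j$. To do so, put into $T$ exactly $q$ events of loss $j+1$, together with one event of loss $\rho$ if $j\ge3$, or $\rho$ events of loss 1 if $j=2$. So, if the conditions on $p$ hold for $m=2,\dots,M$, we obtain all $D$ with
\begin{equation}\label{DD}
0\le D-\binom{h-1}3<(j+1)\binom M2 .
\end{equation}

For $j\ge3$ and $h\ge6$ we may take $M=\lceil h/2\rceil$. Then $(j+1)\binom M2\ge\binom{h-1}2$, so (\ref{DD}) covers $\binom{h-1}3\le D<\binom h3$. As $h$ runs from 6 to $n-3$, we get all $D$ with $10\le D<\binom{n-3}3$.

For $j=2$ the range (\ref{DD}) begins at $D=\binom{n-3}3$, and we may increase $m$ until $p=\lceil\sqrt{2n}\,\rceil+1$. At that point the slope is $3p+4$ and $\Lambda=O(n)$, so $f=(3\sqrt2+o(1))n^{3/2}<5n^{3/2}$. \qed

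The last ingredient is Beck's theorem \cite{B}, in its dual form: {\sl there is an absolute constant $c>0$ such that $n$ lines in $\RP^2$, at most $n-k$ of which are concurrent, have at least $ckn$ vertices.}

\begin{theorem}\label{main}\sl For all sufficiently large $n$,
$$
F(n)=\bigcup_{4\le s\le\frac52\sqrt n}\bigl(sn-I(s)\bigr)\ \cup\ \Bigl[\Bigl\lceil\tfrac{12}5n^{3/2}\Bigr\rceil,\ n+\binom n3\Bigr].
$$
\end{theorem}

\pf Let $f=f(\mathcal A)<\frac{12}5n^{3/2}$. Choose a line $\ell$ lying in the greatest number of planes of $\mathcal A$, say $n-k$. On a generic plane, $\mathcal A$ cuts $n$ lines of which at most $n-k$ are concurrent. Different regions of this section lie in different regions of $\mathcal A$. By (\ref{eul}) and Beck's theorem, $f\ge ckn$, so $k=O(\sqrt n)$.

The $k$ planes not containing $\ell$ form a system with at least two classes, and its slope $s$ is at least 4. Proposition \ref{slice} gives $f\ge(n-k)s$, so $s\le\frac52\sqrt n$ for large $n$. It also gives $f\in sn-J(s)$, and $J(s)\subset I(s)$ by Proposition \ref{nec}.

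Conversely, if a system has at most $n-k$ events, then any set of them can be completed by generic times to a set $T$ of size $n-k$. So $sn-(ks-L)\in F(n)$ for every partial loss $L$. For $s\le\frac52\sqrt n$, the systems in Proposition \ref{suf} have $k=O(\sqrt n)$ and at most $(\frac{25}{32}+o(1))n$ events. Hence $sn-I(s)\subset F(n)$.

Next let $\frac{12}5n^{3/2}\le f\le5n^{3/2}$. Choose $s$ so that $i:=sn-f$ satisfies $n/10\le i<11n/10$. Then $\frac{12}5\sqrt n\le s\le5\sqrt n+2$. We have $\alpha(s)=O(s^{3/2})=o(n)$ and $k_4s\ge s^2/5>11n/10$. By Proposition \ref{chain}, $i$ is given by a system with at most $(\frac12+o(1))n$ events, so $f\in F(n)$. Larger values of $f$ are covered by Proposition \ref{top}. \qed

\begin{corollary}\label{gaps}\sl The number of integers in $[1,n+\binom n3]$ that do not belong to $F(n)$ is
$$\Bigl(\frac{2+\sqrt2+2\sqrt3}6+o(1)\Bigr)n^{3/2},$$
and the largest of them is $(2+o(1))n^{3/2}$.
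\end{corollary}

\pf For large $s$ we have $[\alpha(s),s^2/4]\subset I(s)$, and $\alpha(s)=o(n)$ for $s=O(\sqrt n)$. So, for fixed $\varepsilon>0$, consecutive bands with $s\ge(2+\varepsilon)\sqrt n$ overlap and leave no gaps.

Let $s=x\sqrt n$ with $x\le2$, and consider the numbers $sn-i$, $0\le i<n$. Put $w:=1/4$ if $s\equiv2\pmod3$, and $w:=1/3$ otherwise. Up to $o(n)$ exceptions, $I(s)$ consists of all $i\le wx^2n$ and, if $s$ is even, all even $i\le x^2n/2$. Smaller slopes contribute nothing. Larger slopes reach only $i\le(x^2/2-1+o(1))n$, and $x^2/2-1\le x^2/4$. Thus the proportion of missing numbers is, up to $o(1)$,
$$(1-wx^2)_+\ \text{ for odd }s,\qquad \tfrac12(1-wx^2)_++\tfrac12(1-x^2/2)_+\ \text{ for even }s .$$
This is positive when $s\equiv2\pmod3$ and $x<2$, which gives the second assertion. The first follows by averaging over $s$ modulo 6 and using $\int_0^\infty(1-wx^2)_+\,dx=\frac23w^{-1/2}$. \qed

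\begin{corollary}\label{euc}\sl For all sufficiently large $n$, the numbers of parts into which $n$ distinct planes can divide $\mathbb R^3$ are exactly the elements of
$$\{n+1\}\cup F_2(n+1)\cup F(n+1),$$
where the last two sets are given by (\ref{mart}) and Theorem \ref{main}.
\end{corollary}

\pf Adjoining the plane at infinity gives $n+1$ planes in $\RP^3$ with the same regions, and every set of $n+1$ planes arises in this way. If they have a common line, they form $n+1$ regions. If they have exactly one common point, projection from it gives $n+1$ non-concurrent lines in $\RP^2$, which may be arbitrary, with the same number of regions. Otherwise they have no common point. \qed

\section{Numerical Values for $I(s)$}

The table lists $I(s)$ for $s\le20$, $s\ne5$, as obtained from (\ref{I}). Each set consists of the interval in the second column, without the numbers in the third column, together with the even numbers in the fourth.

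\begin{center}
\begin{tabular}{|r|c|l|c|}
\hline
$s$&interval&omitted&even numbers added\\ \hline
4&$[8,8]$&&\\ \hline
6&$[16,18]$&17&\\ \hline
7&$[20,21]$&&\\ \hline
8&$[26,32]$&27, 29, 31&\\ \hline
9&$[30,36]$&32, 34, 35&\\ \hline
10&$[35,40]$&&42--50\\ \hline
11&$[40,44]$&&\\ \hline
12&$[47,60]$&49, 55, 59&62--72\\ \hline
13&$[53,65]$&&\\ \hline
14&$[58,70]$&&72--98\\ \hline
15&$[64,90]$&86, 88, 89&\\ \hline
16&$[70,96]$&&98--128\\ \hline
17&$[83,102]$&99&\\ \hline
18&$[85,126]$&119, 121, 125&128--162\\ \hline
19&$[91,133]$&&\\ \hline
20&$[98,140]$&133, 137, 139&142--200\\ \hline
\end{tabular}
\end{center}

The list of values thus begins $4n-8$, $6n-18$, $6n-16$, $7n-21$, $7n-20$. It contains 36 numbers up to $12n-60$, in agreement with \cite{Sh1}.

\section{Concluding Remarks}

In the plane every band is an interval. In space the lower end of a band is governed by systems with two or three classes, and this accounts for the congruence conditions in (\ref{I}). The upper end is governed by the least value of $\sum\binom{\lambda_c}3$ among partitions with prescribed $A(\lambda)$.

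The equality $J(s)=I(s)$ holds for every $s\ge4$ and does not involve $n$. The assumption that $n$ is large enters only when we pass from systems to arrangements. We have not computed a threshold, and we make no claim about small $n$. The exact lists in dimensions $d\ge4$ also remain to be found.

\end{document}
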